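\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\mX}{\mathsf{X}}
\newcommand{\mZ}{\mathsf{Z}}
\newcommand{\mJ}{\mathsf{J}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newenvironment{pf}{\noindent{\bf Proof:}}{\hfill$\Box$\medskip}

\title{Exceptional groups of Lie type acting on polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
Apart from finitely many groups, a finite simple exceptional group of Lie type is the automorphism group of an abstract regular $4$-polytope if and only if it is neither a Suzuki group nor a small Ree group. For $F_4(q)$, $E_6(q)$, ${}^2E_6(q)$, $E_7(q)$, $E_8(q)$ and the simple groups ${}^2F_4(q)$ we construct such a polytope for every $q$. When $q$ is even, $E_8(q)$ has regular polytopes of all ranks from $3$ to $8$.
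\end{abstract}

\section{Introduction}

This paper decides, for all but finitely many simple exceptional groups of Lie type, whether the group is the automorphism group of an abstract regular polytope of rank $4$.

A basic problem asks for the ranks of the regular polytopes with a given finite simple automorphism group (see the survey of Leemans~\cite{Survey}). In rank $3$ the answer is known for every simple group, chiefly through the work of Nuzhin~\cite{Nuz} and Mazurov, and all exceptional groups occur (see \cite[Section~3]{Survey}; we count $G_2(2)'\cong U_3(3)$ as classical). Rank $4$ behaves differently, because the intersection property no longer follows from simplicity. Leemans \& Schulte~\cite{LS} showed that $L_2(q)$ has a regular $4$-polytope only for $q=11$ and $19$, and $L_3(q)$ never has one (Brooksbank \& Vicinsky~\cite{BV}). On the other hand, examples exist for $L_4(q)$ with $q$ odd~\cite{BL16}, for $Sp_{2m}(2^k)$ with $m,k\geq 2$~\cite{BL19}, and for $A_n$ with $n\geq 12$~\cite{FL}.

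Less is known about the exceptional groups. The Suzuki groups ${}^2B_2(q)$ and the small Ree groups ${}^2G_2(q)$, which are those of Lie rank $1$, admit only rank $3$ (Leemans~\cite{Lee}; Leemans, Schulte \& Van Maldeghem~\cite{LSV}). For even $q>2$, the group $G_2(q)$ has regular polytopes of ranks $4$ and $5$. This was proved recently by Chen~\cite{Chen} and, independently, by Gvozdev and Nuzhin (see the account in \cite{Chen}). Chen also found $4$-polytopes for $G_2(q)$ by computer for odd $q\leq 11$. We know of no other infinite family of exceptional groups for which rank $4$ has been settled. Our main result covers all the remaining families.

\begin{theorem}\label{main}
There is an absolute constant $q_0$ such that each of the following simple groups is the automorphism group of a regular polytope of rank $4$:
\begin{enumerate}
\item $F_4(q)$, $E_6(q)$, ${}^2E_6(q)$, $E_7(q)$ and $E_8(q)$, for every $q$;
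\item ${}^2F_4(q)$ and ${}^3D_4(q)$, for even $q\geq 8$;
\item $G_2(q)$ and ${}^3D_4(q)$, for odd $q\geq q_0$.
\end{enumerate}
\end{theorem}

Together with the results just quoted, this gives the following classification.

\begin{theorem}\label{class}
Apart from finitely many groups, a finite simple exceptional group of Lie type is the automorphism group of a regular $4$-polytope if and only if its Lie rank is at least $2$.
\end{theorem}

No computer calculation is used. In Lie rank at least $4$ we build the generators from monomial elements and root elements, as Nuzhin~\cite{Nuz} did for triples. The intersection property is obtained by keeping the facet group inside a parabolic subgroup. In Lie rank $2$ we use the Ree--Tits octagon for ${}^2F_4(q)$, and a maximal subgroup as facet group in the other cases (a device also used in \cite{Chen}). Part~3 rests on the Lang--Weil theorem, and we have not computed $q_0$.

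\section{Preliminaries}

Following \cite{MS}, a {\em string C-group\/} of rank $n$ is a group generated by involutions $\rho_0,\ldots,\rho_{n-1}$ such that $\rho_i$ and $\rho_j$ commute whenever $|i-j|\geq 2$, and such that the {\em intersection property\/}
\[ \gen{\rho_i\mid i\in I}\cap\gen{\rho_i\mid i\in J}=\gen{\rho_i\mid i\in I\cap J} \]
holds for all $I,J$, with the $\rho_i$ distinct. These groups are exactly the automorphism groups of regular $n$-polytopes. By \cite[Proposition~2E16]{MS}, the intersection property holds as soon as $\gen{\rho_0,\ldots,\rho_{n-2}}$ and $\gen{\rho_1,\ldots,\rho_{n-1}}$ are string C-groups that meet in $\gen{\rho_1,\ldots,\rho_{n-2}}$.

By a {\em string\/} we mean a quadruple of involutions $\rho_0,\ldots,\rho_3$ with $[\rho_0,\rho_2]=[\rho_0,\rho_3]=[\rho_1,\rho_3]=1$. For a string we always write
\[ \Gamma=\gen{\rho_0,\ldots,\rho_3},\quad G_3=\gen{\rho_0,\rho_1,\rho_2},\quad G_0=\gen{\rho_1,\rho_2,\rho_3},\quad D=\gen{\rho_1,\rho_2}. \]
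The next lemma is in the spirit of Conder \& Oliveros~\cite{CO}.

\begin{lemma}\label{ip}
If $\Gamma$ is non-abelian simple and $G_0\cap G_3=D$, then $\Gamma$ is a string C-group.
\end{lemma}
\begin{pf}
Consecutive generators do not commute, since otherwise $\Gamma$ would have two commuting non-trivial normal subgroups. By the criterion above and duality, it suffices to show that $I=\gen{\rho_1,\rho_2}\cap\gen{\rho_2,\rho_3}$ equals $\gen{\rho_2}$.

Suppose not. Then $I\cap\gen{\rho_1\rho_2}$ and $I\cap\gen{\rho_2\rho_3}$ are non-trivial cyclic subgroups of index $2$ in the dihedral group $I$. If they coincide, this subgroup is normal in $\Gamma$. If they differ, then $|I|=4$ and they are generated by involutions $f$ and $f'$ with $ff'=\rho_2$. In that case $\rho_0$, $\rho_1$ and $f'$ centralize $\gen{f,\rho_3}$, so this solvable group is normal in $\Gamma$. Both cases contradict simplicity.
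\end{pf}

So for each group $G$ in Theorem~\ref{main} we need a string with $G_0\cap G_3=D$ and $\Gamma=G$. Throughout, $q$ is a power of the prime $p$, and $x^g=g^{-1}xg$.

\section{The subgroup structure of the exceptional groups}\label{sub}

We collect the known facts that we need. General references are \cite{Car,GLS}.

First let $G$ be simple of type $F_4$, ${}^2E_6$, $E_6$, $E_7$ or $E_8$, with root system $\Phi$ (of type $F_4$ for ${}^2E_6$). The root subgroups $X_\mu=\{x_\mu(t)\}$ are parametrized by $\F_q$, or by $\F_{q^2}$ for the short roots of ${}^2E_6(q)$. We put $\bar t=t^q$, and call all roots long in types $E_n$. Let $T$ be the Cartan subgroup, and let $N=\gen{T,n_\mu\mid\mu\in\Phi}$ be the monomial subgroup. When $q$ is even, the $n_\mu$ generate a copy of the Weyl group $W$.

For a vector $\lambda$ put $U_\lambda=\gen{X_\mu\mid(\mu,\lambda)>0}$. This is the unipotent radical of a parabolic subgroup, and $U_\lambda\cap N=1$. A subgroup $H$ of $N$ fixing $\lambda$ lies in the Levi factor, so $U_\lambda H\cap U_{-\lambda}H=H$. For roots $\mu\neq\pm\nu$ we have:
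\begin{itemize}
\item[(R1)] $[X_\mu,X_\nu]=1$ if $\mu+\nu\notin\Phi$;
\item[(R2)] $[x_\mu(s),x_\nu(t)]=x_{\mu+\nu}(\pm st)$ if $\mu,\nu,\mu+\nu$ are roots of equal length and $s,t\in\F_q$;
\item[(R3)] $[x_\mu(s),x_\nu(t)]=x_{\mu+\nu}(\pm 2st)$ if $\mu,\nu$ are short, $\mu+\nu$ is a long root and $s,t\in\F_q$;
\item[(R4)] $[x_\mu(s),x_\nu(1)]=x_{\mu+\nu}(s^*)\,x_{2\mu+\nu}(s\bar s)$ with $s^*\in\{s,\bar s\}$, if $q$ is even, $\mu$ is short, $\nu$ is long and $\mu+\nu\in\Phi$.
\end{itemize}
The powers of the square of a primitive element span $\F_q$ over $\F_p$. Hence (R2) gives:
\begin{itemize}
\item[(R5)] if $\Psi$ is an irreducible subsystem of long roots of rank at least $2$, and $\omega$ is primitive in $\F_q$, then $\gen{x_\nu(\omega^2)\mid\nu\in\Psi}=\gen{X_\nu\mid\nu\in\Psi}$.
\end{itemize}

Next let $G={}^2F_4(q)$ with $q\geq 8$. It acts on a generalized octagon~\cite{Tits}. An apartment determines root subgroups $X_i$ and vertex stabilizers $P_i=Q_iL_i$, with $i$ modulo $16$. Here $Q_i=O_2(P_i)=X_{i-3}\cdots X_{i+3}$, and $L_i=P_i\cap P_{i+8}$ is a Levi factor containing $X_{i\pm4}$. For odd $i$ we have $|P_i|=q^{12}(q-1)(q^2-1)$. For even $i$ we have $L_i\cong Sz(q)\times(q-1)$, and $X_i$ is a Sylow $2$-subgroup, of order $q^2$, of $\gen{X_i,X_{i+8}}\cong Sz(q)$. Its centre $Z_i$ has order $q$, contains all involutions of $X_i$, and commutes with $X_j$ for $|j-i|\leq 4$. Moreover $C_G(x)\leq P_i$ for $1\neq x\in Z_i$. By Malle~\cite{Mal} (with the addition of $PGL_2(13)$ for $q=8$ from \cite{Cra}), a maximal subgroup of order divisible by $q^4$ is parabolic, $Sz(q)\wr 2$, $Sp_4(q)\!:\!2$, or a subfield subgroup.

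Finally let $G$ be $G_2(q)$ or ${}^3D_4(q)$, and put $e=1$ or $3$, respectively. Let $E=\F_{q^e}$. For $x\in E$ write $x'=x^q$, $x''=x^{q^2}$ and $\Nm(x)=xx'x''$; thus $\Nm(x)=x^3$ if $e=1$. The ambient simply connected algebraic group has a subsystem subgroup of type $A_1\tilde A_1$ or $A_1^4$, whose rational points form the group
\[ M=\{(g_1,g_2)\in GL_2(q)\times GL_2(E)\mid\det g_1=\det g_2\}\,/\,\{(t,t)\mid t\in\F_q^*\}. \]
Let $\varphi_1,\ldots,\varphi_4$ be the natural weights of the factors, with $\varphi_2=\varphi_3=\varphi_4$ if $e=1$. The roots of the algebraic group are then $\pm2\varphi_i$ and $\pm\varphi_1\pm\varphi_2\pm\varphi_3\pm\varphi_4$. We put $\alpha_0=\varphi_1+\varphi_2+\varphi_3+\varphi_4$, and write $\pi$ for the natural map $M\to PGL_2(q)\times PGL_2(E)$.

If $q$ is even, $M=SL_2(q)\times SL_2(E)$. If $q$ is odd, $G$ has one class of involutions, and $M$ is the centralizer of the involution $(1,-1)$. By Kleidman~\cite{K1,K2}, $M$ is maximal in $G$ if $q$ is odd or $e=3$.

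\section{Groups of Lie rank at least $4$ acting flag-transitively}

\begin{lemma}\label{En}
The groups $E_6(q)$, $E_7(q)$ and $E_8(q)$ are string C-groups of rank $4$.
\end{lemma}
\begin{pf}
Take orthonormal vectors $e_1,\ldots,e_8$ for $E_8$, and $e_1,\ldots,e_6$ otherwise. Put $e_{ij}=e_i-e_j$ and $[S]=\frac12(\sum_{i\notin S}e_i-\sum_{i\in S}e_i)$. For $E_6$ and $E_7$ take a further orthogonal vector $\theta$ with $(\theta,\theta)=2$, and put $[S]^\pm=[S]\pm\theta/2$. Then $\Phi$ consists of the sets $\Psi$ and $\Omega$ of Table~\ref{tab}, together with $\pm\theta$ for $E_6$ and $E_7$.

\begin{table}[ht]
\begin{center}\small
\begin{tabular}{||c|c|c|c||}
\hline
&$E_6$&$E_7$&$E_8$\\ \hline
$\Psi$&$e_{ij}$&$\pm e_i\pm e_j$&$\pm e_i\pm e_j$\\
$\Omega$&$[S]^\pm$, $|S|=3$&$[S]^\pm$, $|S|$ even&$[S]$, $|S|$ even\\
$\eta$&$\theta$&$\theta$&$2e_1$\\
$\alpha$&$[456]^+$&$[\emptyset]^+$&$[\emptyset]$\\ \hline
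$B_1$&$\theta,e_{34},e_{56}$&$\theta,e_{34},e_{56},e_5+e_6$&$e_{78},e_7+e_8$\\
$B_2$&$e_{23},e_{45}$&$e_{23},e_{45}$&$e_{23},e_{45},e_{67}$\\
$B_3$&$e_{12}$&$e_{12},e_{34},e_{56}$&$e_{12},e_{34},e_{56},e_{78}$\\ \hline
$v_1$&$[246]^+$&$e_1+e_3$&$e_1+e_3+e_5+e_7$\\
$v_2$&$e_{34}+\theta$&$e_{34}$&$[1246]$\\
$v_3$&$[246]^-$&$[\emptyset]^+$&$0$\\ \hline
$\mu,\nu,\delta$&$[456]^+,[234]^-,[345]^+$&$[\emptyset]^+,[2346]^-,[24]^+$&$[\emptyset],[345678],[34]$\\
&&$[24]^+,[35]^-,[\emptyset]^+$&\\ \hline
\end{tabular}
\caption{Data for the groups $E_n(q)$}\label{tab}
\end{center}
\end{table}

For $v$ in the root lattice, let $t(v)\in T$ be the element acting on each $X_\mu$ as $(-1)^{(v,\mu)}$. Then $n_\beta^2=t(\beta)$, and $n_\beta$ commutes with $X_\mu$ and $n_\mu$ when $\mu\perp\beta$. With $\omega$ primitive in $\F_q$, put
\[ h=t(\eta),\quad u=x_\alpha(\omega),\quad\rho_0=hu,\quad\rho_i=\Big(\prod_{\beta\in B_i}n_\beta\Big)t(v_i)\quad(i=1,2,3). \]
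Let $s_i$ be the image of $\rho_i$ in $W$, and let $W_0=\gen{s_1,s_2,s_3}$.

{\em The relations.} Each of $B_2$ and $B_1\cup B_3$ consists of mutually orthogonal roots. Therefore
\[ \rho_i^2=t\Big(\sum_{\beta\in B_i}(1+(v_i,\beta))\beta\Big),\qquad
[\rho_1,\rho_3]=t\Big(\sum_{\beta\in B_3}(v_1,\beta)\beta+\sum_{\beta\in B_1}(v_3,\beta)\beta\Big). \]
Modulo twice the root lattice, the first sum vanishes except for $i=1,3$ in $E_7$. There it is $\theta+2e_5$ or $e_{12}+e_{34}+e_{56}$, and these have even inner product with every root. The second sum is $2[246]^-$, $2[24]^+$ or $2[2468]$. So $\rho_i^2=[\rho_1,\rho_3]=1$. The element $h$ commutes with $\rho_1,\rho_2,\rho_3$ and inverts $X_\mu$ for $\mu\in\Omega$. For $i=2,3$ we have $\alpha\perp B_i$ and $(v_i,\alpha)$ even, so $\rho_i$ centralizes $u$. Thus we have a string.

{\em The intersection.} The group $D$ fixes $\lambda=e_1$, and $(\alpha,\lambda)=\frac12$. Hence $G_3\leq U_\lambda D\gen h$. Since $G_0\leq N$, we get $G_0\cap G_3\leq D\gen h$. If $q$ is even, then $h=1$. Let $q$ be odd; we show that $h\notin G_3$.

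Applying $s_1$ and $s_2$ alternately to $\alpha$ gives the following orbits:
\[\begin{array}{ll}
E_6:&[456]^+,[356]^-,[246]^-,[235]^+,[234]^+,[234]^-,[235]^-,[246]^+,[356]^+,[456]^-;\\
E_7:&[\emptyset]^+,[56]^-,[46]^-,[35]^+,[24]^+,[2356]^-,[2346]^-,[2345]^+;\\
E_8:&[\emptyset],[78],[68],[67].
\end{array}\]
Both ends of each path are orthogonal to $B_2$ and have even inner product with $v_2$, so $\rho_2$ centralizes their root subgroups. The stabilizer of $\alpha$ in $D$ is generated by the two conjugates of $\rho_2$ that belong to the ends, so it centralizes $u$. Thus the $D$-conjugates of $u$ lie in distinct root subgroups.

Let $R$ be the group they generate. Factoring out the $X_\mu$ with $(\mu,\lambda)>\frac12$, we obtain a homomorphism $R\to\F_p$ sending each of these conjugates to $1$. It extends to a homomorphism $RD\gen h\to\F_p\rtimes\{\pm1\}$ which kills $D$ and sends $h$ to $-1$. The image of $G_3$ is generated by the image of $hu$, an involution different from the image of $h$. Hence $h\notin G_3$, and $G_0\cap G_3=D$.

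{\em Generation.} We claim that the roots $\mu,\nu,\delta$ in the table lie in $W_0\alpha$, and that the sums $\mu+\nu$ represent all $W_0$-orbits on $\Psi$.

For $E_6$, the element $(s_1s_2)^5$ is the reflection in $\theta$, so $W_0=S_2\times S_6$ is transitive on $\Omega$ and $\Psi$.

For $E_7$, the group $W_0$ induces on the indices the full stabilizer of the partition $16|25|34$. It contains the sign change $(s_1s_2)^4$ on $2345$, hence also those on $1346$ and $1256$, and $s_1$ sends $e_1+e_6$ to $e_1-e_6$. So every root of $\Psi$ is conjugate to $e_1+e_5$ or $e_1+e_6$. Also $[35]^-=s_3[46]^-$.

For $E_8$, the group $\gen{s_2,s_3}$ is the symmetry group of the octagon $1,3,5,7,8,6,4,2$. The conjugates of $s_1$ therefore generate all even sign changes, and $W_0\alpha=\Omega$. In this case the triple in the table stands for all its images under $W(D_8)$, and the claim follows.

Now $\Gamma$ contains an element $hu_\mu$ with $u_\mu=x_\mu(\pm\omega)$ for each $\mu\in W_0\alpha$. In each triple, $(\delta,\mu)$ and $(\delta,\nu)$ are non-negative. So $\Gamma$ contains
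\[ [u_\delta^{-1}u_\mu,\,u_\delta^{-1}u_\nu]=[u_\mu,u_\nu]=x_{\mu+\nu}(\pm\omega^2). \]
By (R5), it contains $Y=\gen{X_\gamma\mid\gamma\in\Psi}$. Some element of $Y\cap T$ inverts $u$, so $u\in\Gamma$ also for odd $q$. Conjugating by $Y\cap N$ and $\rho_1$ gives $X_\mu\leq\Gamma$ for all $\mu\in\Omega$. These subgroups generate $G$.
\end{pf}

\begin{lemma}\label{F4even}
For even $q$, the groups $F_4(q)$ and ${}^2E_6(q)$ are string C-groups of rank~$4$.
\end{lemma}
\begin{pf}
Choose an orthonormal basis $\delta_0,\ldots,\delta_3$ in which the short roots are $\pm\delta_i\pm\delta_j$, and the long roots are $\pm2\delta_i$ and $\pm\delta_0\pm\delta_1\pm\delta_2\pm\delta_3$. We denote the latter by their signs. Let $\omega$ be primitive in $\F_q$ or $\F_{q^2}$, respectively, so that $n=\omega\bar\omega$ is primitive in $\F_q$.

In $W\leq G$, let $\rho_1$ interchange $\delta_2$ and $\delta_3$. Let $\rho_2$ interchange $\delta_1$ and $\delta_2$ and negate $\delta_3$. Put
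\[ \rho_0=x_{\delta_0+\delta_1}(\omega)\,x_{\delta_0+\delta_1}(\omega)^{\rho_2},\qquad\rho_3=x_{(-+++)}(1). \]
By (R1) this is a string. Since $G_3\leq U_{\delta_0}D$ and $G_0\leq U_{-\delta_0}D$, we have $G_0\cap G_3=D$.

The $D$-orbit of $(-+++)$ contains $(-+-+)$ and $(---+)$. So $\Gamma$ contains
\[ y=[\rho_0,x_{(-+-+)}(1)]=x_{\delta_1+\delta_3}(\omega^*)\,x_{(++++)}(n)
\quad\mbox{and}\quad [y,x_{(---+)}(1)]=x_{2\delta_3}(n). \]
Conjugating by $D$ gives $x_{\pm2\delta_i}(n)$ for $i=1,2,3$, and then $[y,x_{-2\delta_2}(n)]=x_{(++-+)}(n^2)$. By (R2), $\Gamma$ meets every long root subgroup non-trivially. Commuting $\rho_3$ alternately with $x_{-2\delta_3}(n)$ and $x_{2\delta_3}(n)$ gives all $x_{(-+++)}(n^{2k})$. Hence $\Gamma$ contains one long root subgroup, and by (R2) all of them.

Consequently $\Gamma$ contains $x_{\delta_1+\delta_3}(\omega^*)$. It also contains $W$, which is generated by $\rho_1$, $\rho_2$ and the long reflections. The group $\Gamma\cap X_{\delta_1+\delta_3}$ is an $\F_q$-subspace, because the torus of $\gen{X_{\pm2\delta_1}}$ acts on it by scalars. In the twisted case $n_{\delta_1-\delta_3}$ acts on it as $t\mapsto\bar t$, and $\omega,\bar\omega$ span $\F_{q^2}$. So $X_{\delta_1+\delta_3}\leq\Gamma$, and $\Gamma=G$.
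\end{pf}

\begin{lemma}\label{F4odd}
For odd $q$, the groups $F_4(q)$ and ${}^2E_6(q)$ are string C-groups of rank~$4$.
\end{lemma}
\begin{pf}
Now write the roots as $\pm\varepsilon_i\pm\varepsilon_j$, $\pm\varepsilon_i$ and $\frac12(\pm\varepsilon_1\pm\cdots\pm\varepsilon_4)$, and let $\Omega$ be the set of the last sixteen. The other root subgroups generate $Y=\mathrm{Spin}(V)$. Here $V$ is the orthogonal sum of hyperbolic planes $V_i=\gen{e_i,f_i}$, $1\leq i\leq4$, and an anisotropic space $A$. For $F_4(q)$ we have $A=\gen a$, with $a$ of norm $1$. For ${}^2E_6(q)$ we have $A=\gen{a}\perp\gen{a'}$, and $Y\cap F_4(q)=\mathrm{Spin}(a'^\perp)$.

The kernel of $Y\to\Omega(V)$ is generated by an involution $h$, which inverts $X_\mu$ for $\mu\in\Omega$. The groups $X_{\varepsilon_i+\varepsilon_j}$, $X_{-\varepsilon_i-\varepsilon_j}$ and $X_{\varepsilon_i}$ act as the Siegel transformations belonging to $\F_q\,e_i\wedge e_j$, $\F_q\,f_i\wedge f_j$ and $e_i\wedge A$. Recall that an involution of $\Omega(V)$ with $(-1)$-eigenspace of dimension $2k$ has lifts with square $h^k$. The lifts of two commuting involutions commute if these eigenspaces meet in even dimension.

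Let $b,c,d\in Y\cap N\cap F_4(p)$ lift the following maps, which fix all basis vectors not mentioned:
\begin{itemize}
\item $b$ is $-1$ on $V_1$ and on $a$, and interchanges $e_4$ and $f_4$;
\item $c$ permutes the indices by $(12)(34)$;
\item $d$ is $-1$ on $V_1$, and permutes the indices by $(23)$.
\end{itemize}
Each $(-1)$-eigenspace is hyperbolic of dimension $4$. So the lifts exist and are involutions, and $bd=db$. We choose $c$ and $d$ in $\gen{X_{\varepsilon_i-\varepsilon_j}}\cong SL_4(q)$. This group centralizes $u=x_\alpha(\omega)$, where $\alpha=\frac12\sum\varepsilon_i$ and $\omega$ is primitive in $\F_q$. On $V$, the element $(bc)^2$ is an involution with a $6$-dimensional $(-1)$-eigenspace, so $(bc)^4=h$.

The elements $u_i=u^{(bc)^i}$, $0\leq i\leq3$, belong to the four roots $\frac12(\varepsilon_1+\varepsilon_2\pm\varepsilon_3\pm\varepsilon_4)$. They generate a group $R$ normalized by $\gen{b,c}$. By (R3), $w=[u_0,u_2]$ is a non-trivial element of $X_{\varepsilon_1+\varepsilon_2}$. Both $b$ and $c$ invert $w$, so $[u_1,u_3]=w$. The other pairs commute, and $w$ is central in $R$. Thus $R/\gen w$ is abelian and inverted by $h$, whence $R\cap Y=\gen w$.

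Put $\gamma=1$ for $F_4(q)$. For ${}^2E_6(q)$, let $\gamma\in X_{\varepsilon_2}$ belong to $e_2\wedge a'$. Then $\gamma$ commutes with $u$ and $b$, so
\[ \rho_0=hu,\qquad\rho_1=b,\qquad\rho_2=cw,\qquad\rho_3=d^\gamma \]
is a string. As $bc$ and $w$ commute and have coprime orders, $D=\gen{b,c,w}$. So $h\in D$ and $G_3=RD$. Since $G_0\leq Y$, we get $G_0\cap G_3\leq(R\cap Y)D=D$.

We next show that $\gamma\in\Gamma$. Applying $\rho_3,c,\rho_3,(bc)^2$ in turn takes the plane $\gen{e_1,e_2}$ to $\gen{e_1,e_3}$, $\gen{e_2,e_4}$, $\gen{e_3,e_4}$, $\gen{f_3,f_4}$. So $\Gamma$ contains conjugates of $w$ in both groups $X_{\pm(\varepsilon_3+\varepsilon_4)}$. By Dickson~\cite{Dic} these generate a subgroup of even order of $SL_2(q)$. Hence $\Gamma$ contains its central involution $m$, which is $-1$ on $V_3\oplus V_4$ and trivial on the complement. Now $m$ centralizes $\gamma$ and $m^d$ inverts it, so $m^{\rho_3}=m^d\gamma^2$. The element $b^c$ inverts $\gamma$ and commutes with $m^d$. Hence $\gamma^4\in\Gamma$, and so $\gamma,d\in\Gamma$.

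The group $\gen{b,c,d}$ is transitive on $\Omega$, so $x_\mu(\omega)\in\Gamma$ for all $\mu\in\Omega$. By (R3) and (R5), $\Gamma$ contains all long root subgroups. Using their tori and (R2), we get $F_4(q)\leq\Gamma$. In the twisted case, $\Gamma\cap X_{\varepsilon_2}$ corresponds to a subspace of $A$ containing $a$ and $a'$. So again $\Gamma=G$.
\end{pf}

\section{Groups of Lie rank $2$ acting flag-transitively}

\begin{lemma}\label{ree}
For $q=2^f\geq8$, the group ${}^2F_4(q)$ is a string C-group of rank $4$.
\end{lemma}
\begin{pf}
By Zsigmondy's theorem there is a prime $\ell$ modulo which $2$ has order $4f$. It divides $q^2+1$, so $Sz(q)$ has a dihedral subgroup of order $2\ell$. As $Sz(q)$ is $2$-transitive on its Sylow $2$-subgroups, we can choose $\rho_1\in Z_8$ and $\rho_2\in Z_0$ with $z=\rho_1\rho_2$ of order $\ell$.

Let $B$ be the Borel subgroup of $\gen{X_6,X_{14}}$ containing $X_6$, and let $n$ be its Weyl element. Then $B$ normalizes $Z_4$ and $Z_8$, while $Z_4^n=Z_0$ and $Z_8^n=Z_{12}$. The equation $Bng=Bg'$ defines a bijection $g\mapsto g'$ from $X_6\setminus\{1\}$ to $X_{14}\setminus\{1\}$, and
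\[ Z_0^g=Z_4^{g'},\qquad Z_{12}^g=Z_8^{g'}. \]
Since $q^2-1>2(q-1)$, we can choose $g$ so that neither $g$ nor $g'$ is an involution. Put $\rho_0=\rho_2^g$ and $\rho_3=\rho_1^{g'}$. The pairs $(\rho_0,\rho_2)$, $(\rho_0,\rho_3)$ and $(\rho_1,\rho_3)$ lie in the abelian groups $(Z_4Z_0)^{g'}$, $(Z_0Z_{12})^g$ and $(Z_8Z_{12})^g$, so we have a string. Also $D\leq L_4$, $g\in Q_4$ and $g'\in Q_{12}$. Therefore
\[ G_3\cap G_0\leq Q_4D\cap Q_{12}D=D. \]

The involution $u=\rho_2\rho_0$ lies in $R=\Gamma\cap Q_4$. Suppose it commutes with $z$. Then it centralizes $D$, so $u\in L_0\cap Q_4=X_4$. Thus $u\in Z_4$ and $u$ commutes with $g$. From $\rho_2^g=\rho_2u$ we see that $g^2$ centralizes $\rho_2$. Then $g^2\in Q_8\cap P_0=1$, a contradiction. So $z$ acts non-trivially on $R$, and hence on its Frattini quotient. By the choice of $\ell$ we have $|R|\geq q^4$. Symmetrically, $|\Gamma\cap Q_{12}|\geq q^4$.

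Suppose that $\Gamma$ lies in a maximal subgroup $H$; it is one of those listed in Section~\ref{sub}. If $H$ is not parabolic, then $z$ normalizes a $2$-subgroup of order at least $q^4/2$ in $Sp_4(q)$, in a subfield subgroup, or in $Sz(q)\times Sz(q)$. In the last case this subgroup projects non-trivially to both factors. By the Borel--Tits theorem, $\ell$ then divides the order of a proper parabolic subgroup of $Sp_4(q)$, of the subfield subgroup, or of $Sz(q)$. The choice of $\ell$ excludes this.

So $H$ is the stabilizer of a vertex of the octagon. For odd $i$ the prime $\ell$ does not divide $|P_i|$, so $z$ fixes vertices of even type only. Any two of them are opposite, since otherwise $z$ would fix the unique shortest path between them. If $H\neq P_4$, it follows that $R$ embeds in $H/O_2(H)\cong Sz(q)\times(q-1)$, although $|R|>q^2$. So $H=P_4$. Symmetrically $H=P_{12}$, which is absurd. Hence $\Gamma=G$.
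\end{pf}

From here on $G$ is $G_2(q)$ or ${}^3D_4(q)$. The facet group will be the maximal subgroup $M$. For an invertible $2\times2$ matrix $x$, put $\tau(x)=(\mathrm{tr}\,x)^2/\det x$.

\begin{lemma}\label{genM}
Let $q\geq8$, and let $\rho_0,\rho_1,\rho_2$ be involutions in $M$. Suppose that $\rho_1\rho_2=(k,k)$, where the ratio $s$ of the eigenvalues of $k$ is primitive in $\F_q$. Write $\rho_1\rho_0=(l_1,l_2)$, and suppose also that
\begin{enumerate}
\item neither component of $\pi(\rho_0)$ normalizes the image of $\gen k$;
\item $\tau(l_1)\neq\tau(l_2)$ if $e=1$, and $\tau(l_2)\notin\F_q$ if $e=3$.
\end{enumerate}
Then $H=\gen{\rho_0,\rho_1,\rho_2}$ equals $M$.
\end{lemma}
\begin{pf}
Each projection of $\pi(H)$ contains a dihedral group of order $2(q-1)\geq14$, and does not normalize its rotation subgroup. By Dickson~\cite{Dic}, it is a group $L_2$ or $PGL_2$ over a subfield, and this subfield contains all its values of $\tau$. Now $\tau(k)=s+s^{-1}+2$ generates $\F_q$, because $q-1$ does not divide $q_1\pm1$ for a proper subfield $\F_{q_1}$. Also $\det k$ is a non-square if $q$ is odd. So the projections are $PGL_2(q)$ and $PGL_2(E)$.

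By Goursat's lemma, either $\pi(H)$ contains $L_2(q)\times L_2(E)$, or $e=1$ and $\pi(H)$ is the graph of an automorphism. Such an automorphism would fix $k$, so its field part would be trivial and it would preserve $\tau$. This contradicts~2. Hence $H$ contains the perfect group $SL_2(q)\circ SL_2(E)$, which together with $(k,k)$ generates $M$.
\end{pf}

We shall use the matrices
\[ \mZ=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad\mX=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\mJ=\mZ\mX. \]

\begin{lemma}\label{D4even}
For even $q\geq8$, the group ${}^3D_4(q)$ is a string C-group of rank $4$.
\end{lemma}
\begin{pf}
Write $\delta(x)=\mathrm{diag}(x,x^{-1})$. Choose $s$ primitive in $\F_q$, and $x_2\in E\setminus\F_q$ with $\Nm(x_2)=s^2$. Put $x_1=s^{-2}$; then $x_1,x_2\notin\{1,s,s^{-1}\}$. Put $t_i=(1+x_i)^{-1}+(1+s)^{-1}$, so that $t_1\notin\F_2$ and $t_2\notin\F_q$. With $C=1+\mX$, define elements of $M$ by
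\[ z=(\delta(s),\delta(s)),\qquad l=(\delta(x_1),\delta(x_2)),\qquad g=(1+t_1C,\,1+t_2C). \]
Let $n$ be the Weyl element of the root $\alpha_0$, and put
\[ \rho_1=(\mX,\mX),\qquad\rho_2=\rho_1z,\qquad\rho_0=(\rho_1l)^g,\qquad\rho_3=n^g. \]
The element $\rho_1$ is the central involution of $W(G_2)\leq G$, so it commutes with $n$. It also commutes with $g$. Since $\alpha_0(l)=x_1\Nm(x_2)=1$, the element $l$ commutes with $n$. Finally, $\mX\delta(x)$ fixes the vector $(1,x)^T$, and $1+t_iC$ interchanges the lines through $(1,x_i)^T$ and $(1,s)^T$. So $\rho_0$ and $\rho_2$ lie in one abelian Sylow $2$-subgroup of $M$, and we have a string.

Neither component of $g$ is monomial. So the components of $\rho_1\rho_0=l^g$, which have odd order, do not normalize the diagonal torus. Also $x_2+x_2^{-1}\notin\F_q$. Lemma~\ref{genM} gives $G_3=M$. As $n\notin M$, we have $\Gamma=G$.

Under $M$, the natural $8$-dimensional module of $G$ over $E$ is a sum $V_1\oplus V_2$ of two spaces of $2\times2$ matrices. Here $(g_1,g_2)$ acts by $Y\mapsto g_1Yg_2^{-1}$ on $V_1$ and by $Y\mapsto g_2'Y(g_2'')^{-1}$ on $V_2$. Let $\Delta_i\leq V_i$ be the diagonal matrices. The fixed space of $z$ is $\Delta_1\oplus\Delta_2$. The element $n$ fixes this space pointwise, and interchanges the off-diagonal parts of $V_1$ and $V_2$, whose weights are $\pm(\varphi_1+\varphi_2)$ and $\pm(\varphi_3+\varphi_4)$. So $\rho_3$ has a $6$-dimensional fixed space, and the fixed space $F$ of $\gen{z,\rho_3}$ has dimension at least $2$. Moreover $F\cap V_2=\Delta_2\cap g\Delta_2$.

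For $Y=\mathrm{diag}(y_1,y_2)$, the off-diagonal entries of $(1+t_2'C)Y(1+t_2''C)$ are
\[ t_2'y_2+t_2''y_1+t_2't_2''(y_1+y_2)\quad\mbox{and}\quad t_2'y_1+t_2''y_2+t_2't_2''(y_1+y_2). \]
Since $t_2'\neq t_2''$, both vanish only for $Y=0$. So $F\cap V_2=0$, and $F$ projects onto $\Delta_1$. An element of $M\cap\gen{z,\rho_3}$ therefore fixes $\Delta_1$ pointwise. Its components are then equal and diagonal, so it lies in $\gen z$. As $G_0=\gen{z,\rho_3}\gen{\rho_1}$, we conclude that $G_0\cap M=D$.
\end{pf}

Now let $q$ be odd. For an involution $j$, let $K_1(j)\cong SL_2(q)$ and $K_2(j)\cong SL_2(E)$ be the two commuting factors of $C_G(j)\cong M$. For an involution $i\neq j$ commuting with $j$, let $T_k(i,j)$ be the centralizer of $i$ in $K_k(j)$. If we identify $C_G(i)$ with $M$, then $j=(j_1,j_2)$, where $j_1,j_2$ have trace $0$ and equal squares. We may thus regard $\F_q[j_1]$ as a subalgebra of $E[j_2]$, and extend $x\mapsto x'$ and $\Nm$ to $E[j_2]$ by fixing $j_2$.

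\begin{lemma}\label{tori}
We have $T_1(i,j)=\{(\xi,\xi)\mid\xi\in\F_q[j_1]^*\}$. Moreover, $\pi(T_2(i,j))$ contains $(\Nm(\xi)^{-1},\xi)$ for every $\xi\in E[j_2]^*$.
\end{lemma}
\begin{pf}
Over the algebraic closure we may take $j=(\mZ,\mZ)$. The roots trivial on $j$ are then $\pm\alpha_0$, which belong to $K_1(j)$, and the roots orthogonal to $\alpha_0$, which belong to $K_2(j)$. So $T_1$ consists of the rational points of the coroot torus of $\alpha_0$, as claimed. Likewise $T_2$ consists of the rational points of $(\ker\alpha_0)^\circ$.

If $\tilde\zeta$ denotes the adjugate of $\zeta\in E[j_2]^*$, the latter torus contains $(\Nm(\tilde\zeta),\zeta'\zeta''\tilde\zeta)$. The image of this element is $(\Nm(\xi)^{-1},\xi)$ with $\xi=\Nm(\zeta)\zeta^{-2}$. On the cyclic group $E[j_2]^*/E^*$ of order $q^e\mp1$, the map $\zeta\mapsto\xi$ is the identity if $e=1$, and the power map with exponent $q^2\pm q-1$ if $e=3$. In both cases it is bijective.
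\end{pf}

We shall extend the string by two more involutions $c$ and $d$, which centralize $G_3$ and $G_0$, respectively.

Let $T$ be the diagonal torus of $M$, and let $c$ and $y$ be distinct involutions of $T$. Identify both $C_G(c)$ and $C_G(y)$ with $M$, keeping $T$ diagonal, so that $y=(\mZ,\mZ)$ in the first and $c=(\mZ,\mZ)$ in the second. Let $z$ be an involution inverting $T$. In both identifications it is a pair of antidiagonal matrices. The long roots of the two centralizers span a system of type $A_2$. So by multiplying $z$ by an element of $T$ we can change the square classes of the two determinants independently. After adjusting the identifications by diagonal matrices, we may therefore assume that $z=(\mX,\mX)$ in both. Then $zy=(\mJ,\mJ)$ in $C_G(c)$, and $zy=(\mX,-\mX)$ in $C_G(y)$.

For $g\in T$ put $z^*=(zy)^g$, and take
\[ \rho_0\in y\,T_2(c,z^*),\quad\rho_1=y,\quad\rho_2\in y\,T_1(c,z),\quad\rho_3\in c\,T_1(y,z^*),\quad d\in c\,T_2(y,z). \]
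In $C_G(z)$ and in $C_G(z^*)$ the components of $c$ and $y$ anticommute. So in each of these cosets the first factor inverts the torus, and all five elements are involutions. By construction, $c$ centralizes $\rho_0,\rho_1,\rho_2$, and $\rho_1$ centralizes $\rho_3$ and $d$. Since $K_1(j)$ commutes with $K_2(j)$, we also have $[\rho_2,d]=[\rho_0,\rho_3]=1$. It remains to arrange $[\rho_0,\rho_2]=[\rho_3,d]=1$.

Let $\sigma_k(x)$ be the elementary symmetric functions of $x,x',x''$. For $w_2,v_2\in E$ put
\[ w_1=\frac{\sigma_3(w_2)-\sigma_1(w_2)}{1-\sigma_2(w_2)},\qquad v_1=\frac{\sigma_3(v_2)+\sigma_1(v_2)}{1+\sigma_2(v_2)}, \]
always assuming that the denominators are non-zero. Up to scalars, $\Nm(w_2+\mJ)^{-1}=w_1+\mJ$ and $\Nm(v_2+\mX)^{-1}=v_1-\mX$. Let $\kappa,\nu\in\F_q$. Provided the matrices below are invertible, Lemma~\ref{tori} allows us to choose
\[\begin{array}{lll}
\rho_2=(\kappa\mZ+\mJ,\ \kappa\mZ+\mJ),&\pi(\rho_0)=(w_1\mZ+\mX,\ w_2\mZ+\mX)^g&\mbox{in }C_G(c),\\[2pt]
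\rho_3=(\nu\mZ-\mJ,\ \nu\mZ+\mJ)^g,&\pi(d)=(v_1\mZ-\mJ,\ v_2\mZ+\mJ)&\mbox{in }C_G(y).
\end{array}\]
Conjugation by $g$ multiplies the upper right entries of the two components by certain factors: $r_1,r_2$ in $C_G(c)$, and $s_1,s_2$ in $C_G(y)$. Two matrices of trace $0$ anticommute when their product has trace $0$, and two elements of $M$ commute if both components anticommute. So the two missing relations hold if
\begin{equation}\label{eq}
2\kappa w_k=r_k-r_k^{-1},\qquad 2\nu v_k=s_k+s_k^{-1}\qquad(k=1,2).
\end{equation}

\begin{lemma}\label{solve}
If $q$ is odd and sufficiently large, then (\ref{eq}) has a solution such that
\begin{enumerate}
\item $(\kappa+1)/(\kappa-1)$ is primitive in $\F_q$;
\item $w_1w_2\neq0$, none of $w_2^2,r_1^2,r_2^2$ is $-1$, and $w_2^2\neq w_1^2$ if $e=1$, while $w_2^2\neq(w_2')^2$ if $e=3$;
\item $\nu^2\neq0,1$, $v_2^2\neq1$, and $C_G(cd)\leq C_G(z)$.
\end{enumerate}
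\end{lemma}
\begin{pf}
Let $\mathbf T$ be the algebraic torus, of dimension $1+e$, whose rational points form $T$. Over the algebraic closure we treat the $e$ conjugates of an $E$-valued variable as separate variables. Then $(r_1,r_2)$ and $(s_1,s_2)$ are isogenies $\mathbf T\to\mathbb G_m^{1+e}$ of $2$-power degree. Below, ``bounded'' means bounded by an absolute constant.

Fix $\kappa\in\F_q^*$, and use the equations with $k=2$ to eliminate $w_2$ and $v_2$. The two equations with $k=1$ define a variety over $\F_q$ of pairs $(g,\nu)\in\mathbf T\times\mathbb G_m$. It contains the rational point $(1,1)$, at which $w_k=0$ and $v_k=1$. The first equation does not involve $\nu$, and has non-zero derivative in $r_1$ at this point. For $g=1$ we have $v_2=1/\nu$ and
\[ v_1=1+\frac{(v_2-1)^3}{1+3v_2^2}, \]
so the second equation has non-zero derivative in $\nu$ there.

Hence $(1,1)$ is a smooth point. The component $Y_\kappa$ through it is defined over $\F_q$, absolutely irreducible, of dimension $e$ and of bounded degree. The $e$ conjugates of $w_2$ are local coordinates on it. It follows that condition~2 holds on a dense open subset of $Y_\kappa$. It also follows that the closure of the image of $Y_\kappa$ in $\mathbf T$ is an irreducible hypersurface $H_\kappa$.

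We claim that $H_\kappa$ determines $\kappa^2$. With $a_k=(r_k-r_k^{-1})/2$, the first equation reads
\[ \kappa^2\big(a_1+\sigma_1(a_2)\big)=\sigma_3(a_2)+a_1\sigma_2(a_2). \]
If this held on $H_\kappa$ for two values of $\kappa^2$, then
\[ \sigma_1(a_2)\sigma_2(a_2)-\sigma_3(a_2)=(a_2+a_2')(a_2'+a_2'')(a_2''+a_2) \]
would vanish on $H_\kappa$. This is impossible, since the $e$ conjugates of $a_2=\kappa w_2$ are local coordinates and $p$ is odd.

Now consider condition~3. The element $cd$ lies in the torus $(\ker\alpha_0)^\circ$ attached to the pair $(y,z)$ in Lemma~\ref{tori}. In a simply connected group the centralizer of a semisimple element is connected, and is generated by a maximal torus and root subgroups. So $C_G(cd)\leq C_G(z)$ provided $\beta(cd)^2\neq1$ for every root $\beta\neq\pm\alpha_0$. Each $\beta(cd)^2$ is a non-constant rational function of the conjugates of $v_2$. Thus condition~3 holds outside a hypersurface of bounded degree in the $(1+e)$-dimensional space of pairs $(\nu,v_2)$.

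By the equations $2\nu v_k=s_k+s_k^{-1}$, condition~3 therefore holds whenever $g$ avoids a certain hypersurface $\Sigma\subset\mathbf T$. This hypersurface has bounded degree and does not depend on $\kappa$. By the claim, $H_\kappa\subseteq\Sigma$ for only a bounded number of $\kappa$.

The number of primitive elements of $\F_q$ tends to infinity with $q$. So we can choose $\kappa$ satisfying condition~1, with $H_\kappa\not\subseteq\Sigma$. Conditions 2 and 3 then hold outside a proper subvariety of $Y_\kappa$ of bounded degree, which has $O(q^{e-1})$ rational points. By Lang \& Weil~\cite{LW}, $Y_\kappa$ has $q^e+O(q^{e-1/2})$ rational points. The implied constants are absolute, and the lemma follows.
\end{pf}

\begin{lemma}\label{G2odd}
For sufficiently large odd $q$, the groups $G_2(q)$ and ${}^3D_4(q)$ are string C-groups of rank $4$.
\end{lemma}
\begin{pf}
A solution as in Lemma~\ref{solve} gives a string with $G_3\leq C_G(c)$ and $G_0\leq C_G(d)$.

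We apply Lemma~\ref{genM} in $C_G(c)$, with $k=\kappa+\mX$. A matrix of trace $0$ normalizes the image of $\gen k$ only if it is proportional to $\mX$ or anticommutes with $\mX$. For the components of $\rho_0$ this would mean $w_i=0$ or $r_i^2=-1$. Also $\tau(l_i)=4w_i^2/(w_i^2+1)$. So conditions 1 and 2 give $G_3=C_G(c)$, a maximal subgroup. As $\nu\neq0$, the element $c\rho_3=(\nu-\mX,\nu+\mX)^g$ has order greater than $2$. Hence $\rho_3\notin C_G(c)$, and $\Gamma=G$.

Let $x\in G_0\cap G_3$. It centralizes $c$ and $d$, so it lies in $C_G(z)$. Identify this group with $M$, and write $x=(x_1,x_2)$, $c=(c_1,c_2)$ and $y=(y_1,y_2)$. Here $cd=(1,\xi)$ with $\xi\in E[y_2]$. Since $cd\notin\gen z$, the matrix $\xi$ is not scalar, and so $x_2\in E[y_2]$. We have $x_ic_i=\pm c_ix_i$, with the same sign for $i=1,2$. Replacing $x$ by $xy$ if necessary, we may take the sign to be $+$.

Then $x_2$ is a scalar with $x_2^2=\det x_1\in\F_q$. Since $e$ is odd, $x_2\in\F_q$. So $x\in K_1(z)$, that is, $x\in T_1(c,z)$. By Lemma~\ref{tori} and condition~1, this torus is generated by $\rho_1\rho_2$. Hence $G_0\cap G_3=D$.
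\end{pf}

Lemmas~\ref{En}, \ref{F4even} and \ref{F4odd} prove part~1 of Theorem~\ref{main}. Lemmas~\ref{ree} and \ref{D4even} prove part~2, and Lemma~\ref{G2odd} proves part~3. Theorem~\ref{class} follows on adding the existence result for $G_2(2^k)$ in \cite[Corollary~1.2]{Chen} and the non-existence results in \cite{Lee,LSV}.

\section{Polytopes of higher rank}

The construction of Lemma~\ref{En} is not confined to rank $4$. In characteristic $2$, where no signs intervene, it gives the following result.

\begin{theorem}
For even $q$, the group $E_8(q)$ is the automorphism group of a regular polytope of rank $n$ for each $n$ with $3\leq n\leq8$.
\end{theorem}
\begin{pf}
In the notation of Lemma~\ref{En}, let $\rho_0=x_\alpha(\omega)$. In $W\leq G$, let $\rho_1$ negate $e_7$ and $e_8$, and let $\rho_2,\ldots,\rho_7$ be the transpositions $(67),(56),\ldots,(12)$. These transpositions centralize $\rho_0$. The elements $\rho_1,\ldots,\rho_7$ are the standard generators of the group of the $7$-cube, which is transitive on $\Omega$. By (R2) and (R5), the eight involutions generate $G$, as before.

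For $j\leq6$ the group $\gen{\rho_1,\ldots,\rho_j}$ fixes $e_1$. So $\gen{\rho_0,\ldots,\rho_j}$ lies in $U_{e_1}\gen{\rho_1,\ldots,\rho_j}$, and meets $W$ in $\gen{\rho_1,\ldots,\rho_j}$. Induction on $j$ now shows that we have a string C-group of rank $8$ and type $\{4,4,3,3,3,3,3\}$.

By Brooksbank \& Leemans~\cite[Corollary~1.2]{BL19}, if a string C-group of rank $n\geq4$ has a connected diagram and $\rho_2\rho_3$ has odd order, then $\rho_1,\rho_0\rho_2,\rho_3,\ldots,\rho_{n-1}$ make the same group a string C-group of rank $n-1$. This applies three times to the dual of our polytope, and gives ranks $7$, $6$ and $5$. Rank $4$ is Lemma~\ref{En}, and rank $3$ is known from \cite{Nuz,CO}.
\end{pf}

We do not determine the highest rank for any of the families. In rank $4$, the exceptional groups covered neither by Theorem~\ref{main} nor by \cite{Chen,Lee,LSV} are ${}^2F_4(2)'$, ${}^3D_4(2)$, ${}^3D_4(4)$, the groups ${}^3D_4(q)$ with odd $q<q_0$, and the groups $G_2(q)$ with $q$ odd and $11<q<q_0$.

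\end{document}
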